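\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Minimum distance of Hermitian two-point codes\\ from the gaps at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the minimum distance of every Hermitian two-point code from a count of Weierstrass gaps at one point and a packing of conics and lines.
\end{abstract}

\section{Introduction}

The minimum distance of Hermitian two-point codes was found by Homma and Kim in the four papers \cite{HK1,HK2,HK3,HK4}. Beelen \cite{Beelen} recovered the lower bounds in a large range from the order bound. Park \cite{Park} condensed the answer into two formulas. He proved the lower bounds by computing multiplicities in two-point Riemann--Roch spaces and minimizing them along paths of divisors. Duursma and Park \cite[Section 9]{DP} gave another proof of the lower bounds, which uses the discrepancies of the pair of points. For sharpness, Homma and Kim used functions made from conics \cite{HK2}, with a separate paper for even characteristic \cite{HK3}. Park used products of lines and conics $x^2=\alpha y$. The factors of such a product must have disjoint zeros among the evaluation points, and this is not checked in the arXiv version of \cite{Park}.

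In this paper we shorten both halves of the proof. For the lower bound we absorb the second point into an effective divisor, after which it is enough to count one rectangle of gaps of the semigroup $\langle q,q+1\rangle$. We need no two-point bases, multiplicities or discrepancies, and no choice of path. For sharpness we take all the conics from one family of $q+1$ and place the lines by the pigeonhole principle. This gives disjoint zeros for every $q$, odd or even.

Several ingredients are borrowed. Lemma \ref{lem:gap}, which we prove directly, is a special case of the coset bound \cite[Corollary 5.5]{DP}, a form of the shift bound \cite{vLW}. The idea of estimating the excess over the designed distance, rather than the weight itself, is also in \cite{DP}. The types and numbers of conics and lines are those of \cite{Park}. Separating lines by the norm of $x$ and passing to the complement of a support are familiar from one-point codes \cite[Section 8.3]{St}. What we add is the reduction to one point in Proposition \ref{prop:lower} and the packing in Proposition \ref{prop:pack}.

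Park's first formula is stated with no upper limit on the degree of the divisor, and it is too small for certain codes of low dimension (Example \ref{ex:top}). We prove it with a correction term, which is zero exactly when the formula as stated is true.

Section 2 describes supports of codewords and proves the gap bound. Section 3 states two propositions and the distance formulas. The propositions are proved in Section 4 and the formulas in Section 5. The Appendix compares our statements with Park's and evaluates the correction term.

\section{Supports and the gap bound}

We use the following standard facts \cite[Sections 6.4 and 8.3]{St}. The Hermitian curve $X:y^q+y=x^{q+1}$ over $\F_{q^2}$ has genus $g=q(q-1)/2$, one point $P_\infty$ at infinity, and $q^3$ affine rational points. The functions $x$ and $y$ have poles only at $P_\infty$, of orders $q$ and $q+1$. The pole orders of the functions that are regular outside $P_\infty$ form the semigroup
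\[
\langle q,q+1\rangle=\{iq+j(q+1):0\le i\le q,\ j\ge0\}.
\]
Put $H=(q+1)P_\infty$. The divisor of $dx$ is $K=(q-2)H$. The zeros of $x$ are simple. They are $P_0=(0,0)$ and the points $R_i=(0,v_i)$, where $v_1,\ldots,v_{q-1}$ are the nonzero roots of $v^q+v$. We have
\[
(y)=(q+1)P_0-H,\qquad (y-v_i)=(q+1)R_i-H.
\]

All divisors are defined over $\F_{q^2}$. Let $D$ be the sum of the $n=q^3-1$ rational points other than $P_\infty$ and $P_0$. For a divisor $G$ supported on $\{P_\infty,P_0\}$, the code $C(D,G)$ is obtained by evaluating $L(G)$ on $D$. Its dual consists of the vectors of residues on $D$ of the differentials $\omega$ with $(\omega)\ge G-D$ \cite[Theorem 2.2.8]{St}. The supports of the words depend only on the class of $G$. The automorphism $(x,y)\mapsto(x/y,1/y)$ exchanges $P_\infty$ and $P_0$ and preserves $D$ and the class of $H$. This is what we mean by symmetry below.

\begin{lemma}\label{lem:supp}
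Let $G=K+C$. A divisor $0<A\le D$ is the support of a word of $C(D,G)^\perp$ if and only if $A\sim C+E$ for some $E\ge0$ disjoint from $A$.
\end{lemma}

\begin{proof}
The differential $f\,dx$ gives a word with support $A$ if and only if $(f)=C+E-A$ with $E$ as stated.
\end{proof}

\begin{lemma}[Gap bound]\label{lem:gap}
Let $A$ and $E$ be effective divisors that do not contain $P_\infty$. If $A\sim E+sH-rP_\infty$ with $s\in\mathbb{Z}$ and $0\le r\le q$, then
\[
\deg E\ge(q+1-r)(r-s).
\]
\end{lemma}

\begin{proof}
We may assume $r>s$. Let $(f)=A-E-sH+rP_\infty$, so that $-\ord_{P_\infty}(f)=rq-(r-s)(q+1)$. The $(q+1-r)(r-s)$ monomials
\[
x^iy^j,\qquad 0\le i\le q-r,\quad 0\le j<r-s,
\]
have distinct pole orders. If there are more than $\deg E$ of them, some nonzero linear combination $h$ vanishes on $E$, counting multiplicities. Then $fh$ is regular outside $P_\infty$, and $-\ord_{P_\infty}(fh)=i'q+j'(q+1)$ with $0\le i'\le q$ and $j'<0$. An integer has only one expression $i'q+j'(q+1)$ with $0\le i'\le q$. So this number is not in $\langle q,q+1\rangle$, a contradiction.
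\end{proof}

\section{Formulas for the minimum distance}

The first proposition supplies the lower bounds, and the second supplies the codewords.

\begin{proposition}\label{prop:lower}
Let $A$ and $E$ be effective divisors, where $A$ contains neither $P_\infty$ nor $P_0$. Suppose that
\[
A\sim E+mH-a_1P_\infty-b_1P_0,\qquad m\ge0,\quad 0\le a_1,b_1\le q.
\]
\begin{itemize}
\item[$1$.] We have $\deg E\ge a_1-m$ and $\deg E\ge b_1-m$.
\item[$2$.] If $a_1<q$ or $b_1<q$, then $\deg E\ge a_1+b_1-2m$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:pack}
Let $0\le a_1,b_1\le\min\{m,q\}$. If $mH-a_1P_\infty-b_1P_0$ has degree at most $n/2$, then it is equivalent to a divisor $A$ with $0\le A\le D$.
\end{proposition}

When $C(D,G)^\perp\ne0$, there are effective divisors equivalent to $K+D-G$. Let $Z$ be the largest divisor supported on $\{P_\infty,P_0\}$ that is contained in all of them. By the Riemann--Roch theorem a divisor of degree at least $2g$ has no base points. Hence
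\begin{equation}\label{eq:Z}
Z=0\quad\text{whenever}\quad\deg G\le n-2.
\end{equation}

\begin{theorem}\label{thm:dist}
Suppose that $\deg G\ge\deg K$, $G\nsim K$ and $C(D,G)^\perp\neq0$. Write $G=K+aP_\infty+bP_0$ with
\[
a=a_0(q+1)-a_1,\qquad b=b_0(q+1)-b_1,\qquad 0\le a_1,b_1\le q.
\]
Put $m=a_0+b_0$, $d^*=a+b$ and
\[
\delta=\begin{cases}
d^*+q-m&\text{if }a_1=b_1=q>m,\\
d^*+\max\{0,\ a_1-m,\ b_1-m,\ a_1+b_1-2m\}&\text{otherwise.}
\end{cases}
\]
Then $d(C(D,G)^\perp)=\delta+\deg Z$.
\end{theorem}

\begin{remark}\label{rem:delta}
The number $\delta$ is the value given in \cite[Theorem 3.3 and Remark 3.4]{Park}. It equals $(m-1)q$ in the first case and $m(q+1)-\min\{a_1,m\}-\min\{b_1,m\}$ in the second.
\end{remark}

\begin{theorem}\label{thm:below}
Write $G=aP_\infty+bP_0$ with
\[
a=a_0(q+1)+a_1,\qquad b=b_0(q+1)+b_1,\qquad 0\le a_1,b_1\le q,
\]
and put $k=a_0+b_0$. If $k\le q-3$, or if $k=q-2$ and $a_1b_1=0$, then
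\[
d(C(D,G)^\perp)=\max\{1,k+2\}.
\]
\end{theorem}

Theorem \ref{thm:below} applies when $\deg G<\deg K$ or $G\sim K$, so the two theorems cover every nonzero code.

\section{Proof of Propositions \ref{prop:lower} and \ref{prop:pack}}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
If $a_1>0$ and $E\ge P_\infty$, replace $E$ and $a_1$ by $E-P_\infty$ and $a_1-1$. The hypotheses persist, the left side of each inequality drops by one, and the right side drops by at most one. So we may assume that $a_1=0$ or that $E$ does not contain $P_\infty$.

1. If $a_1>m$, then Lemma \ref{lem:gap} applies to $A+b_1P_0\sim E+mH-a_1P_\infty$ and gives $\deg E\ge a_1-m$. For $a_1\le m$ this is trivial. The other inequality follows by symmetry.

2. By symmetry let $a_1<q$, and by part 1 let $a_1>m$. We apply Lemma \ref{lem:gap} to
\[
A\sim\bigl(E+(q+1-b_1)P_0\bigr)+(m-1)H-a_1P_\infty .
\]
Since $q+1-a_1\ge2$, it gives
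\begin{align*}
\deg E&\ge(q+1-a_1)(a_1-m+1)-(q+1-b_1)\\
&=(q+1-a_1)(a_1-m)+b_1-a_1\ \ge\ a_1+b_1-2m.\qedhere
\end{align*}
\end{proof}

For the second proposition, fix $c\in\F_{q^2}\setminus\F_q$ with $c^q+c=1$. It exists because at most one of the $q$ solutions of this equation lies in $\F_q$.

\begin{lemma}\label{lem:blocks}
Let $u\in\F_{q^2}^*$, $\tau\in\F_q^*$, $\gamma^q+\gamma=1$ and $\zeta^{q+1}=1$. The table gives the number of points of $D$ on each curve and the class of their sum.
\[
\begin{array}{|l|l|c|l|}
\hline
\text{curve}&\text{equation}&\text{points}&\text{class}\\\hline
\text{axis}&x=0&q-1&H-P_\infty-P_0\\
\text{vertical line}&x=u&q&H-P_\infty\\
\text{horizontal line}&y=\tau\gamma&q+1&H\\
\text{conic}&y=\zeta cx^2&2(q-1)&2(H-P_\infty-P_0)\\\hline
\end{array}
\]
The points on the horizontal line satisfy $x^{q+1}=\tau$ and $y/x^{q+1}=\gamma$. The points on the conic satisfy $x\ne0$ and $y/x^{q+1}\in\{c,c^q\}$.
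\end{lemma}

\begin{proof}
The claims about lines follow from the equation of $X$ and the pole orders of $x$ and $y$. On the conic, for $x\neq0$, put $z=x^{q-1}/\zeta$. The equation of $X$ becomes
\[
0=c^qz^2-z+c=(z-1)(c^qz-c).
\]
The roots $1$ and $c^{1-q}$ are distinct $(q+1)$-th roots of unity. Each therefore gives $q-1$ values of $x$ in $\F_{q^2}^*$, and $y/x^{q+1}=c/z\in\{c,c^q\}$. The function $y-\zeta cx^2$ has a pole of order $2q$, so its zeros are these $2(q-1)$ points and a double zero at $P_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
By symmetry let $b_1\le a_1$, and put $e=m-a_1$. The class to be represented is
\[
b_1(H-P_\infty-P_0)+(a_1-b_1)(H-P_\infty)+eH.
\]
By Lemma \ref{lem:blocks} it suffices to choose $\lfloor b_1/2\rfloor$ conics, the axis if $b_1$ is odd, $a_1-b_1$ vertical lines and $e$ horizontal lines, pairwise disjoint on $D$. Distinct curves of the same kind are disjoint on $D$, and the axis is disjoint on $D$ from all the others.

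Take any $\lfloor b_1/2\rfloor$ of the $q+1$ conics. They contain at most $b_1(q-1)$ points of $D$, so $x^{q+1}$ takes some value $t\in\F_q^*$ on at most $b_1$ of these points. Of the $q+1$ vertical lines $x=u$ with $u^{q+1}=t$, at least $q+1-b_1$ avoid these points. Take $a_1-b_1$ of them.

The horizontal line $y=\tau\gamma$ avoids the chosen vertical lines on $D$ if $\tau\ne t$, and it avoids the conics on $D$ if $\gamma\ne c,c^q$. It remains to count. Let $\epsilon\in\{0,1,2\}$ be the number of kinds, among conics and vertical lines, that were actually used. Each kind used contributes at least $q$ to the degree, so
\[
e(q+1)+\epsilon q\le n/2=g(q+1)+(q-1)/2.
\]
Since $\epsilon+(q-1)/2<q+1$, this forces $e\le g-\epsilon$. There are $q-1$ values of $\tau$ and $q$ values of $\gamma$. So for $\epsilon=0,1,2$ the number of available horizontal lines is at least
\[
q(q-1),\qquad(q-1)(q-2),\qquad(q-2)^2,
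\]
respectively. Subtracting $g-\epsilon$ leaves $g$, $(q-2)(q-3)/2$ and $(q-3)(q-4)/2$, and none of these is negative.
\end{proof}

\section{Proof of Theorems \ref{thm:dist} and \ref{thm:below}}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Put $C=G-K\sim mH-a_1P_\infty-b_1P_0$. We have $m\ge1$, because $\deg C=d^*\ge0$ and $C\nsim0$. Note that $d^*\le\delta$ and $2g\le n/2$.

\medskip\noindent
Case 1. $\delta\le n/2$.

Here $\deg(D-C)\ge2g$, so $Z=0$. By Lemma \ref{lem:supp} and Proposition \ref{prop:lower}, a nonzero word has weight $d^*+\deg E\ge\delta$. We exhibit a support of degree $\delta$, using Remark \ref{rem:delta}.

Unless $a_1=b_1=q>m$, Proposition \ref{prop:pack} gives $0\le A\le D$ of degree $\delta>0$ with
\begin{align*}
A&\sim mH-\min\{a_1,m\}P_\infty-\min\{b_1,m\}P_0\\
&\sim C+\max\{0,a_1-m\}P_\infty+\max\{0,b_1-m\}P_0.
\end{align*}
By Lemma \ref{lem:supp}, $A$ is a support.

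If $a_1=b_1=q>m$, then $C\sim(m-2)H+P_\infty+P_0$, and $m\ge2$ since $d^*\ge0$. The line $y=x+v_i$ meets $X$ in the $q+1$ rational points given by $(x-1)^{q+1}=1$, one of which is $R_i$. Let $A$ be the sum of the $(m-1)q$ points with $x\ne0$ on the first $m-1$ of these parallel lines. Since $H\sim P_\infty+P_0+R_1+\cdots+R_{q-1}$,
\[
A\sim(m-1)H-R_1-\cdots-R_{m-1}\sim C+R_m+\cdots+R_{q-1}.
\]
Again $A$ is a support.

\medskip\noindent
Case 2. $\delta>n/2$.

If $a_1$ or $b_1$ exceeded $m$, we would have $\delta\le mq\le(q-1)q\le n/2$. Hence $a_1,b_1\le m$ and $\delta=d^*$. If $A\sim C+E$ is a support, then $D-A+E$ is effective and equivalent to $D-C$. So $E\ge Z$ and $\deg A\ge\delta+\deg Z$.

For equality we construct the complement of $A$. The divisor of $x^{q^2}-x$ is $D+P_0-q^3P_\infty$, so we can write
\[
D-C-Z\sim m'H-a'P_\infty-b'P_0,\qquad 0\le a',b'\le q.
\]
By the definition of $Z$, this class is effective and has no base point at $P_\infty$ or $P_0$. A vector space is not the union of two proper subspaces, so some effective divisor in the class avoids both points. Thus $m'\ge0$, and Proposition \ref{prop:lower} with $E=0$ gives $a',b'\le m'$. The class has degree less than $n/2$, so by Proposition \ref{prop:pack} it contains a divisor $B$ with $0\le B\le D$. Then $D-B\sim C+Z$ is a support of degree $\delta+\deg Z$.
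\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
We may take $G=kH+a_1P_\infty+b_1P_0$. Then $L(G)$ contains all polynomials in $x,y$ of degree at most $k$. Suppose that a nonzero word has weight at most $k+1$. Some product of at most $k$ linear polynomials vanishes at all but exactly one point of its support, and the word is not orthogonal to this product. This proves the lower bound.

If $-1\le k\le q-3$, consider
\[
\omega=\frac{x^q\,dx}{(y-v_1)\cdots(y-v_{k+2})}.
\]
Its affine poles are simple and are $R_1,\ldots,R_{k+2}$. Its order at $P_0$ is $q$, and its order at $P_\infty$ is $(k+2)(q+1)-q^2+2g-2=k(q+1)+q$. So $(\omega)\ge G-D$, and $\omega$ gives a word of weight $k+2$. The word of weight one found for $k=-1$ also serves for $k<-1$. If $k=q-2$, we may assume by symmetry that $b_1=0$. Then $G\le K+qP_\infty$, and $dx/(x-1)$ gives a word of weight $q=k+2$.
\end{proof}

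\section{Appendix}

\noindent{\bf Comparison with Park's statements}

The hypotheses of \cite[Theorem 3.3]{Park} imply $\deg G\ge\deg K$ and $G\nsim K$. So Theorem \ref{thm:dist} applies to all the nonzero codes considered there.

In \cite[Theorem 3.5]{Park} it is assumed either that $\deg G<\deg K$, or that $\deg K\le\deg G\le\deg K+q$ and $G$ is equivalent to a multiple of $P_\infty$ or of $P_0$. In the notation of Theorem \ref{thm:below}, the first assumption gives $k\le q-3$. The order of the class of $P_0-P_\infty$ divides $q+1$ and lies in $\langle q,q+1\rangle$, so it equals $q+1$. The second assumption therefore gives $a_1b_1=0$, and then $k=q-2$. Park's value $k+2$ has to be read as $1$ when $k<-1$.

\medskip
\noindent{\bf The correction term}

By (\ref{eq:Z}) the term $\deg Z$ can appear only when $\deg G\ge n-1$. It cannot be omitted.

\begin{example}\label{ex:top}
Let $G=K+(q^3-1)P_\infty-P_0$. Then $m=q^2-q+1$, $a_1=2$ and $b_1=1$, so $\delta=q^3-2$. Since $K+D-G\sim P_\infty$, the code $C(D,G)^\perp$ has dimension one. It is spanned by the residue vector of $dx/(x^{q^2}-x)$, which has weight $q^3-1$. Here $Z=P_\infty$.
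\end{example}

\begin{remark}
For a nonzero code write $K+D-G\sim sH-\alpha P_\infty-\beta P_0$, where by symmetry $0\le\beta\le\alpha\le q$. Then
\[
\deg Z=\begin{cases}
0&\text{if }\alpha\le s,\\
q+1-\alpha&\text{if }\beta<s<\alpha,\\
2(q+1)-\alpha-\beta&\text{if }s\le\beta\text{ and }s<\alpha.
\end{cases}
\]
Indeed, if $\alpha\le s$, the class is a sum of classes of lines from Lemma \ref{lem:blocks}, so neither point is a base point. If $\alpha>s$, Lemma \ref{lem:gap} with $E=0$ and $r=\alpha,\ldots,q$ shows that $Z\ge(q+1-\alpha)P_\infty$. Removing this divisor leaves $(s-1)H-\beta P_0$, and the same alternative applies at $P_0$. If $\beta\le s-1$ we are done. Otherwise we also remove $(q+1-\beta)P_0$ and reach the effective class $(s-2)H$, which has no base points.
\end{remark}

\end{document}
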